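# Longest Path Parameterized Above the Diameter in Highly Connected Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every strongly connected digraph has a path as long as its diameter. LONGEST PATH ABOVE DIAMETER asks for a path that is longer by at least $k$. Fomin et al. showed that on 2-strong digraphs this problem is polynomial-time solvable for $k\le 4$ and NP-complete for $k\ge 5$. They left open its complexity on $t$-strong digraphs for $t\ge 3$, and asked in particular about $t=3$ and $k=5$. We answer both questions. For every $t\ge2$, the problem is polynomial-time solvable on $t$-strong digraphs if $k\le 2t$, and it is NP-complete for every fixed $k$ above a constant $c_t$. Hence no constant connectivity makes it fixed-parameter tractable, unless P = NP. The hardness rests on $t$-strong digraphs of arbitrarily large diameter whose longest path exceeds the diameter by at most $c_t$.

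## 1 Introduction

Connectivity makes paths long. In a 2-connected undirected graph, any two vertices lie on a common cycle, so some path is almost twice as long as the diameter. We study whether anything of this kind survives in digraphs. A digraph is *$t$-strong* if it has more than $t$ vertices and stays strongly connected after the deletion of any $t-1$ of them. Our problem is the following.

> **LONGEST PATH ABOVE DIAMETER**
> **Input:** A strongly connected digraph $G$ and an integer $k$.
> **Question:** Does $G$ contain a path of length at least $\operatorname{diam}(G)+k$?

Fomin, Golovach, Lochet, Sagunov, Saurabh, and Simonov [7] introduced this problem and showed that it is NP-complete for $k=1$. On 2-connected undirected graphs it is fixed-parameter tractable, by the observation above. On 2-strong digraphs they obtained a dichotomy: the problem is polynomial-time solvable for $k\le4$ and NP-complete for every $k\ge5$. They left the complexity on $t$-strong digraphs open for all $t\ge 3$. As a concrete question, they asked for a polynomial-time algorithm for $t=3$ and $k=5$.

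One might expect higher connectivity to restore tractability. For example, every 3-strong digraph has an even cycle [13], whereas some 2-strong digraph has none.

**Our contributions.** We prove two results for every $t\ge2$.

- Every $t$-strong digraph of large diameter has a path of length $\operatorname{diam}(G)+2t$. This gives a polynomial-time algorithm for $k\le2t$ (Theorem 1), which covers the concrete question. The case $t=2$ is the bound of [7].
- There is a constant $c_t$ such that the problem is NP-complete on $t$-strong digraphs for every fixed $k>c_t$ (Theorem 6).

The second result settles the parameterized complexity for every connectivity. We do not determine the exact value of $k$ at which hardness begins. To the best of our knowledge, neither result was known for any $t\ge3$.

Our starting point is the geometric view that Zschoche [14] used for restless temporal paths, which goes back to the exact detour algorithm of Bezáková et al. [4]. One arranges the vertices by their distance from a terminal. An almost shortest path then regularly passes a *distance separator*, a vertex that is alone on its level, and pieces between such vertices can be exchanged independently. For Theorem 1, we use distance separators to splice two paths that gain length at opposite ends. For Theorem 6, we build them into the digraph, so that a path is trapped as soon as it moves to a lower level.

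**Further related work.** Gutin and Mnich [9] survey parameterizations above lower bounds. Closest to our problem is LONGEST DETOUR, where the endpoints are prescribed. It is fixed-parameter tractable on undirected graphs [1, 4] and on planar digraphs [7, 10]. Its case $k=1$ is polynomial-time solvable on all digraphs [5, 11].

We borrow three further ideas. Gaining length at both ends of a diametral path, and attaching a Hamiltonicity instance to the middle of an extremal digraph, follow [7]. Adding backward arcs to a planar acyclic digraph is in the spirit of Thomassen's highly connected digraphs that are not 2-linked [12]. Raising degrees by arcs that point back to ancestors is familiar from constructions such as that of DeVos et al. [6]. Our additional difficulty is that all paths through the construction must have the same length.

## 2 Preliminaries

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]:=[1,n]$.

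**Digraphs.** Digraphs have no loops or parallel arcs. Paths are directed and repeat no vertex. The length $|P|$ of a path $P$ is its number of arcs. We write $P[u,v]$ for the subpath from $u$ to $v$, and $P(u,v]$ for this subpath without $u$. The diameter is the maximum of $\operatorname{dist}(u,v)$ over all ordered pairs of vertices.

We use two forms of Menger's theorem [3]. In a $t$-strong digraph, there are $t$ internally disjoint paths from any vertex to any other. If $t\ge2$ and $y,x,z$ are distinct, then there are a $y$-$x$ path and a $y$-$z$ path that share only $y$.

**Complexity.** A problem is fixed-parameter tractable if it can be solved in $f(k)n^{O(1)}$ time. NP-hardness for one fixed $k$ excludes this, unless P = NP. A path of length $\ell$ can be detected in $2^{O(\ell)}n^{O(1)}$ time [2]. It is NP-complete to decide whether a digraph has a Hamiltonian path between two given vertices [8].

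## 3 The Algorithm

In this section, we prove the following.

**Theorem 1.** *For every $t\ge2$ there is a number $D_t$ such that every $t$-strong digraph $G$ with $\operatorname{diam}(G)\ge D_t$ has a path of length at least $\operatorname{diam}(G)+2t$. For fixed $t$ and $k\le 2t$, LONGEST PATH ABOVE DIAMETER is polynomial-time solvable on $t$-strong digraphs.*

The proof is completed in Section 3.3. Before that, Section 3.1 shows how to change between two paths within a bounded range of levels, and Section 3.2 gains $t$ arcs at one end.

Throughout the section, $G$ is $t$-strong, $D:=\operatorname{diam}(G)=\operatorname{dist}(s,z)$, and $k:=2t$. We assume towards a contradiction that **every path of $G$ is shorter than $D+k$**.

### 3.1 Geometric Perspective on Digraphs Without Long Paths

The *level* of a vertex $v$ is $h(v):=k+\operatorname{dist}(s,v)$. All levels lie in $[k,D+k]$, and an arc raises the level by at most one. In particular, every $v$-$z$ path has length at least $D+k-h(v)$.

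A vertex $v$ on an $s$-$z$ path $P$ is a *distance separator* of $P$ if all earlier vertices of $P$ are lower than $v$ and all later ones are higher.

**Lemma 2.** *Let $P$ be an $s$-$z$ path. If $x$ precedes $y$ on $P$, then $h(x)<h(y)+k$. Any $k$ consecutive levels in $[k,D+k-1]$ contain a distance separator of $P$.*

*Proof.* The first claim follows from $(h(x)-k)+(D+k-h(y))\le|P|<D+k$.

The path $P$ meets all $D+1$ levels and has at most $D+k$ vertices. So fewer than $k$ levels contain more than one of its vertices. A vertex that is alone on its level is a distance separator, because $P$ cannot skip a level on its way up. ∎

Arbitrary paths cannot descend too quickly either. Let $\varphi(L):=L\cdot2^L$.

**Lemma 3.** *Every arc $xy$ satisfies $h(x)\le2h(y)$. If $x$ equals or precedes $y$ on a path that ends at $z$, then $h(x)\le\varphi(h(y))$.*

*Proof.* The first claim is clear for $y=z$. Otherwise, take a $y$-$x$ path $F$ and a $y$-$z$ path $F'$ that share only $y$, and also $z$ if $x=z$. Follow $F(y,x]$, the arc $xy$, and then $F'$, omitting the last vertex if $x=z$. This is a path, so
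$$D+k-1\ \ge\ |F|+|F'|-1\ \ge\ (h(x)-h(y))+(D+k-h(y))-1 .$$
The first claim follows.

For the second claim, the part of the path after $y$ has length at least $D+k-h(y)$. Hence fewer than $h(y)$ arcs lie between $x$ and $y$, and we apply the first claim to each. ∎

**Lemma 4.** *Let $P,P'$ be $s$-$z$ paths, let $L\ge k$, and let $D\ge\varphi(\varphi(L))$. Then some path from a vertex of $P$ to a vertex of $P'$ uses only levels in $[L+1,\,2\varphi(\varphi(L))]$.*

*Proof.* Let $Q$ be a $z$-$s$ path, and let $x$ be its last vertex with $h(x)>\varphi(\varphi(L))$. Then $x\neq s$. By Lemma 3, all levels on $Q[x,s]$ are at most $2\varphi(\varphi(L))$.

Let $w$ be the first vertex of $Q[x,s]$ on $P$. Lemma 3, applied to the path $Q[x,w]P[w,z]$, gives $h(w)>\varphi(L)$. Let $w'$ be the first vertex of $Q[w,s]$ on $P'$. Lemma 3, applied to $Q[w,w']P'[w',z]$, shows that all levels on $Q[w,w']$ exceed $L$. ∎

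### 3.2 Gaining Length at One End

Fix internally disjoint $s$-$z$ paths $P_1,\dots,P_t$.

**Lemma 5.** *Let $D\ge k2^t$. There are a path $P\in\{P_1,\dots,P_t\}$, a vertex $v$ on $P$ with $|P[s,v]|<k$, and a path $R$ ending at $v$ such that $R\,P[v,z]$ is a path and $|R|\ge|P[s,v]|+t$.*

*Proof.* Suppose not, and consider any path $x_t,\dots,x_1,s$. By Lemma 3, it avoids $z$. Every $P_i$ contains some $x_j$, since otherwise we could take $P=P_i$ and $v=s$. So we may renumber the paths such that $x_j$ lies on $P_j$. Let $\pi_j:=|P_j[s,x_j]|$ and $\pi_0:=1$.

For $j\in[t-1]$, the path that follows $P_j(s,x_j]$ and then $x_{j-1},\dots,x_1,s$ has length $\pi_j+j-1$. It can be continued along $P_t$, so $\pi_j<k$. For $j=t-1$, its length is less than $t$ by our supposition. Hence $\pi_{t-1}=1$.

Again let $j\in[t-1]$. Follow $P_{j-1}(s,x_{j-1}]$ and then $x_{j-2},\dots,x_1,s$, or simply start at $s$ if $j=1$. Continue along $P_t[s,x_t]$ and then $x_{t-1},\dots,x_j$. This path has length $\pi_{j-1}+\pi_t+t-2$ and can be continued along $P_j[x_j,z]$. By our supposition,
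$$\pi_j\ge\pi_{j-1}+\pi_t-1 .$$
Together with $\pi_0=\pi_{t-1}=1$, this forces $\pi_1=\dots=\pi_t=1$.

Thus all $x_j$ belong to the set $Y$ of the second vertices of $P_1,\dots,P_t$. All in-degrees are at least $t$, so every shorter path ending at $s$ extends backwards to one of length $t$. It follows that $Y$ is the set of in-neighbors of $s$, and that all in-neighbors of vertices in $Y$ lie in $Y\cup\{s\}$. Then $z$ cannot reach $s$, a contradiction. ∎

### 3.3 Putting the Two Ends Together

*Proof of Theorem 1.* Let $L:=\varphi(2k)+2k$, $L':=2\varphi(\varphi(L))$, and $D_t:=4^k(L'+2k)$. Suppose $D\ge D_t$.

Take $P,v,R$ from Lemma 5. By Lemma 3, all levels on $R$ are at most $\varphi(2k)$.

Next apply Lemma 5 to the reverse of $G$. This gives an $s$-$z$ path $P'$, a vertex $v'$ with $|P'[v',z]|<k$, and a path $R'$ starting at $v'$. Here $P'[s,v']R'$ is a path and $|R'|\ge|P'[v',z]|+t$. We have $h(v')>D$ and $|R'|<2k$. By Lemma 3, all levels on $R'$ exceed $D/4^k\ge L'+2k$.

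By Lemma 2, there are distance separators $p$ of $P$ and $p'$ of $P'$ with
$$\varphi(2k)<h(p)\le L-k\qquad\text{and}\qquad L'+k<h(p')\le L'+2k .$$
Walk from $p$ along $P$, then along the path of Lemma 4, and then along $P'$ to $p'$. By Lemma 2, all inner vertices of this walk lie strictly between the levels of $p$ and $p'$. Let $S$ be a $p$-$p'$ path contained in the walk.

The paths $R\,P[v,p]$, $S$, and $P'[p',v']\,R'$ lie in disjoint ranges of levels, apart from $p$ and $p'$. So they form a path, of length at least
$$(t+h(p)-k)+(h(p')-h(p))+(t+D+k-h(p'))=D+2t .$$
This contradicts our assumption and proves the first statement.

The algorithm computes the diameter and accepts if it is at least $D_t$. Otherwise it searches for a path of bounded length using [2]. ∎

## 4 The Lower Bound

We now show that the gain cannot grow with the diameter.

**Theorem 6.** *For every $t\ge2$ there is a number $c_t\in2^{O(t^3\log t)}$ with the following properties.*

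1. *There are $t$-strong digraphs $G$ of arbitrarily large diameter in which every path has length at most $\operatorname{diam}(G)+c_t$.*
2. *For every fixed $k>c_t$, LONGEST PATH ABOVE DIAMETER is NP-complete on $t$-strong digraphs.*

The building block is a digraph that we call a stack, defined in Section 4.1. Section 4.2 shows that suitable stacks are $t$-strong. Section 4.3 shows that every path through a stack is nevertheless a shortest path. Section 4.4 chains stacks and proves the theorem.

### 4.1 Stacks

A *drawing* of a digraph assigns an integer level $h(v)$ to each vertex and orders each level from left to right, subject to two conditions.

- Each arc $uv$ is *rising*, with $h(v)=h(u)+1$, or *falling*, with $h(v)<h(u)$.
- Rising arcs do not cross. That is, there are no rising arcs $uv$ and $u'v'$ with $u$ left of $u'$ and $v$ right of $v'$.

A path is *rising* if all its arcs are. On each level met by a rising path $A$, every vertex outside $A$ lies left or right of $A$. Two disjoint rising paths have the same order on all their common levels.

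Fix $t\ge2$ and let $m:=t^2$. Let $K_0:=t$ and $K_j:=(4t+1)^m(2K_{j-1}+2t)$.

A *stack of type $(a,b)$*, where $a,b\in[0,t]$, is a digraph with a drawing. It is specified by a range $[\alpha,\beta]$ of levels and a set $\Gamma$ of at least $2t$ levels strictly inside this range, called *gates*. We require consecutive elements of $\{\alpha\}\cup\Gamma\cup\{\beta\}$ to differ by at least $K_{a+b}$. For a gate $g$, its *exit* is the leftmost vertex of level $g$, and its *entrance* is the leftmost vertex of level $g+1$. In a mirror image of a stack, these are the rightmost vertices instead.

The construction is by induction on $a+b$.

**The spine.** Every stack has a *spine*, a rising path $w_\alpha,\dots,w_\beta$ formed by the rightmost vertices of the levels. Each spine vertex has an arc to every lower spine vertex. If $a=0$ or $b=0$, this is the whole stack.

**The lanes.** If $a,b\ge1$, we add *lanes* $1,\dots,m$, where lane $i$ lies left of lane $i-1$. The spine counts as lane $0$. Lane $i\geq 1$ occupies the levels $[\alpha+d_i+1,\ \beta-d_i-1]$, where $d_i:=t-\lceil i/t\rceil$.

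Let $\Gamma_m:=\Gamma$. Obtain $\Gamma_{i-1}$ from $\Gamma_i$ by inserting $4t$ levels, as evenly as possible, between any two consecutive elements of $\{\alpha\}\cup\Gamma_i\cup\{\beta\}$. All resulting gaps are at least $2K_{a+b-1}+2t$.

Cut the range of lane $i$ between $g$ and $g+1$ for every $g\in\Gamma_i$. Each piece $[p,q]$ contains exactly $4t$ elements of $\Gamma_{i-1}\setminus\Gamma_i$. Let $\mu$ be the midpoint, rounded down, of the two middle ones. We fill the piece with a *cell*, which consists of two halves.

- The *lower half* is the mirror image of a stack of type $(a-1,b)$ on $[p,\mu]$. Its gates are the lower $2t$ of these elements.
- The *upper half* is the mirror image of a stack of type $(a,b-1)$ on $[\mu+1,q]$. Its gates are the upper $2t$ elements.

The bound on the gaps ensures that these stacks exist. One rising arc joins their spines into the *spine of the cell*. Its first vertex is the *foot* and its last vertex is the *top*. The cell also receives the following falling arcs:

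- **(F1)** from each vertex of its spine to each lower vertex of its spine;
- **(F2)** from each other vertex of the lower half to the foot;
- **(F3)** from the top to each other vertex of the upper half.

**The connections.** In lane $i$, add an arc from the top of each cell to the foot of the next. Add arcs from $w_{\alpha+d_i}$ to the first foot and from the last top to $w_{\beta-d_i}$.

For $g\in\Gamma_{i-1}$, lane $i-1$ has exactly one vertex on level $g$ and one on level $g+1$. For $i>1$, these are a top and a foot. We attach each cell of lane $i$ to these distance separators of lane $i-1$:

- for each gate $g$ of the lower half, add an arc from its exit to the vertex of lane $i-1$ on level $g+1$;
- for each gate $g$ of the upper half, add an arc from the vertex of lane $i-1$ on level $g$ to its entrance.

```
             a cell of lane i             lane i-1
level q        top
                |\
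                |  upper half,   <--------   o     2t arcs into
                |  type (a,b-1)  <--------   o     the entrances
                |/
                |  spine of the cell
                |\
                |  lower half,   -------->   o     2t arcs out of
                |  type (a-1,b)  -------->   o     the exits
                |/
level p        foot
```
*Figure 1. A cell and its attachment. Falling arcs are omitted.*

These arcs create no crossing. Each attaching arc joins facing boundary vertices of neighboring lanes, and different attaching arcs use different gates. Lanes further left leave the spine no later and rejoin it no earlier.

The exits and entrances of a stack with lanes are tops and feet of cells in lane $m$. Also, for $1\le j\le i$, the levels of each cell of lane $j$ are contained in those of one cell of lane $i$.

The idea of the recursion is as follows. A rising path into a lower half has already visited the foot, so it cannot use (F2). For connectivity, however, (F2) provides one additional way out. This is why type $(a-1,b)$ suffices for the lower half.

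The following facts are immediate from the construction. They concern cells at every depth of the recursion.

**Observation 7.**

- **(a)** *Every vertex of a stack lies on a rising path of that stack from its first to its last spine vertex. These two vertices are alone on their levels in the stack.*
- **(b)** *A rising arc that enters the lower half of a cell ends at the foot. A rising arc that leaves the upper half starts at the top.*
- **(c)** *The spine of a cell bounds the cell on one side, its outer side. No rising arc joins an inner vertex of this spine to a vertex on its outer side. The same holds for the spine of the whole stack and its right side.*
- **(d)** *Two cells are disjoint or nested, and a cell nested inside $C$ avoids the spine of $C$. Every falling arc joins two vertices of the spine of the whole stack, or is of kind (F1), (F2), or (F3) for some cell.*

By (a), the level of $v$ is $\alpha+\operatorname{dist}(w_\alpha,v)$, and rising paths are shortest paths.

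### 4.2 Stacks Are Highly Connected

Let $C$ be a cell in lane $i$ of a stack $T$. An *out-ramp* of $C$ is a rising path from the spine of $T$ to the top of $C$ that stays within the levels of $C$ and visits a top in each of the lanes $1,\dots,i$.

Out-ramps exist by induction on $i$. Take an attaching arc into the upper half of $C$. Its tail is on the spine of $T$ or is the top of a cell of lane $i-1$, and from its head we rise to the top of $C$. Symmetrically, $C$ has an *in-ramp* from its foot to the spine of $T$, which visits a foot in each of these lanes. Ramps of different cells of lane $m$ are disjoint, as they use different levels.

**Lemma 8.** *Let $T$ be a stack of type $(a,b)$ and let $X$ be a vertex set.*

1. *If $a,b\ge1$ and $|X|<t$, then all spine vertices outside $X$ lie in one strong component of $T-X$.*
2. *If $|X|<a$, then every vertex of $T-X$ reaches the spine in $T-X$.*
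3. *If $|X|<b$, then every vertex of $T-X$ is reachable from the spine in $T-X$.*

*In particular, a stack of type $(t,t)$ is $t$-strong.*

*Proof.* (1) Let $w$ and $w'$ be the lowest and the highest spine vertex outside $X$. Because of the falling arcs along the spine, it suffices to find a walk from $w$ to $w'$.

The vertex $w$ is among the first $t$ spine vertices, so $t$ lanes start at it. One of them avoids $X$. Likewise, some lane ending at $w'$ avoids $X$. Moreover, $X$ misses the in-ramp of one of the $t$ highest cells of lane $m$, and the out-ramp of one of the $t$ lowest.

From $w$, follow the spines of the cells of the first lane up to the in-ramp, and take this ramp to the spine of $T$. Fall to the start of the out-ramp, and follow it to the second lane. That lane leads to $w'$.

(2) We use induction on $a+b$. The claim is trivial without lanes. Otherwise it suffices to show that every vertex $v\notin X$ of a cell $C$ in lane $i$ reaches lane $i-1$ in $T-X$. We first show that $v$ reaches the spine of the lower half of $C$.

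- Let $v$ be in the upper half. By induction, it reaches the spine of that half. An arc (F1) then leads to a vertex outside $X$ on the spine of the lower half.
- Let $v$ be in the lower half, and let the foot be outside $X$. Then $v$ is the foot or has an arc (F2) to it.
- Let $v$ be in the lower half, and let the foot be in $X$. Fewer than $a-1$ other vertices are in $X$. By induction, a path in the lower half, viewed as a stack, leads from $v$ to its spine and avoids these vertices. The first spine vertex on this path is not the foot, since in that stack only spine vertices have arcs to the foot. Up to this vertex, the path avoids $X$.

The lower half has $2t$ disjoint paths from its spine to its exits. These are out-ramps, or single vertices if it has no lanes. With the attaching arcs, they become $2t$ disjoint paths to lane $i-1$, and one of them avoids $X$. We can reach its first vertex by (1) if $a\ge2$, and because $X=\emptyset$ if $a=1$.

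(3) This is the same argument with all arcs reversed. The two halves, the foot and the top, and (F2) and (F3) exchange their roles. ∎

### 4.3 Stacks Have No Detours

Although falling arcs are plentiful, none of them jumps across a rising path.

**Lemma 9.** *Let $A$ be a rising path in a stack. Let $uv$ be an arc whose ends lie outside $A$, on levels met by $A$. Then $u$ and $v$ lie on the same side of $A$.*

*Proof.* This is clear for rising arcs. Let $uv$ be of kind (F2). The path $A$ passes the level of the foot $v$ without visiting it. By Observation 7(a) and (b), it avoids the lower half. That half contains a rising $v$-$u$ path, which stays on one side of $A$. Kind (F3) is symmetric.

In the remaining case, $u$ and $v$ lie on a spine $\sigma$. Suppose they lie on different sides of $A$. Then $A$ is on the outer side of $\sigma$ on exactly one of the levels $h(u)$ and $h(v)$. So some arc of $A$ between these levels has exactly one end on the outer side. Rising arcs do not cross, so its other end is on $\sigma$. This end is neither $u$ nor $v$, and hence is an inner vertex of $\sigma$. This contradicts Observation 7(c). ∎

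For the reduction, we need to attach a digraph $J$ to a stack $B$. We add arcs from the last $t$ spine vertices to all vertices of $J$, and from all vertices of $J$ to the first $t$ spine vertices. Call the result $B^J$. Arcs with an end in $J$ do not count as rising, and $J$ may be empty.

**Lemma 10.** *Let $B$ be a stack of type $(t,t)$. Every path in $B^J$ from an entrance of $B$ to a higher exit of $B$ is rising.*

*Proof.* Suppose that such a path $R$ is not rising. Let $A$ be its maximal rising prefix, let $u$ be the last vertex of $A$, and let $uv$ be the next arc. We find a *trap*: a set $\Pi$ that $R$ visits after $u$, that no arc of $B^J-V(A)$ leaves, and that does not contain the last vertex of $R$. This is a contradiction.

*Case 1: $u$ lies on the spine of $B$.* Let $\lambda$ be the level on which $R$ starts. Let $\Pi$ consist of $J$, the vertices below level $\lambda$, and the vertices right of $A$.

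The vertex $v$ is in $J$ or is a lower spine vertex, so $v\in\Pi$. No vertex lies right of $u$, and none lies left of the first vertex of $A$. The arcs out of $J$ end below level $\lambda$. Together with Lemma 9, these facts show that no arc of $B^J-V(A)$ leaves $\Pi$. The last vertex of $R$ is above level $\lambda$ and leftmost on its level, so it is not in $\Pi$.

*Case 2: $u$ does not lie on the spine of $B$.* Then $uv$ is a falling arc of a cell $C$. The first vertex of $A$ is the foot of a cell and lies in no other cell. So Observation 7(b) gives:

> $(\ast)$ The path $A$ contains the foot of every cell whose lower half contains $u$.

Hence $uv$ is not of kind (F2), and $u$ lies on the spine of $C$.

We claim that after $u$, the path $R$ visits a vertex $v'$ of the spine of $C$ that is lower than $u$. For kind (F1), take $v'=v$. For kind (F3), the vertex $u$ is the top. The rest of the upper half contains no exit of $B$, so $R$ leaves the upper half after $v$. By Observation 7(b), it does so along a falling arc. By Observation 7(d), this arc is of kind (F1) for $C$, or of kind (F2) for a cell that properly contains $C$. The latter is excluded by $(\ast)$, and the claim follows.

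Let $C$ occupy the levels $[p,q]$ in lane $i$ of a stack $T$, which is $B$ or a half of some cell. By symmetry, assume that the spine $\sigma$ of $T$ is on its right. Let $\Sigma$ be the union of the cells of lanes $1,\dots,i$ of $T$ within the levels $[p,q]$. The leftmost vertices of $\Sigma$ form the spine of $C$.

Lanes beyond $i$ and vertices outside $T$ have rising arcs to $\Sigma$ only at the foot of $C$, and rising arcs from $\Sigma$ only at the top of $C$. A lane that rejoins $\sigma$ on a level at most $q$ has index less than $i$. Therefore:

- a rising arc with its head in $\Sigma\cup\sigma$ on a level in $[p+1,q]$ has its tail in $\Sigma\cup\sigma$;
- a rising arc with its tail in $\Sigma$ on a level in $[p,q-1]$ has its head in $\Sigma\cup\sigma$.

The only possible entrance of $B$ in $\Sigma\cup\sigma$ is the foot of $C$. Tracing $A$ backwards from $u$, we thus see that it has a vertex of $\Sigma\cup\sigma$ on every level in $[p,h(u)]$.

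Let $\Pi$ be the set of vertices of $\Sigma$ that lie left of $A$. It contains $v'$, and all its vertices are lower than $u$. The only possible exit of $B$ in $\Sigma$ is the top of $C$, so $\Pi$ contains no exit.

Finally, consider an arc $xx'$ with $x\in\Pi$ and $x'\notin V(A)$.

- If it is rising, then $x'\in\Sigma\cup\sigma$. By Lemma 9, $x'$ lies left of $A$. So it is not on $\sigma$, and $x'\in\Pi$.
- If it is falling, then it belongs to a cell contained in $\Sigma$. Indeed, by Observation 7(d), the only alternative is kind (F2) for a cell whose lower half contains $T$, and $(\ast)$ excludes this. So $x'\in\Sigma$, and Lemma 9 gives $x'\in\Pi$.

No arc leads from $\Pi$ to $J$. Hence $\Pi$ is a trap. ∎

### 4.4 Putting the Stacks Together

Let $K:=K_{2t}$ and $\Lambda:=2tK$. Let $B$ be the stack of type $(t,t)$ on the levels $[0,(4t+1)K]$ with the gates $K,2K,\dots,4tK$. Each level has at most $(m+1)^{2t}$ vertices. Hence
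$$c_t:=4t\Lambda+2|V(B)|\in2^{O(t^3\log t)} .$$

For $j\in[2t]$, let $\mathrm{in}_j$ be the entrance of the gate $jK$, and let $\mathrm{out}_j$ be the exit of the gate $(2t+j)K$. Each $\mathrm{in}_j$ is lower than each $\mathrm{out}_l$.

Take copies $B_0,\dots,B_{2M}$ of $B$, called *blocks*. For $i\in[2M]$ and $j\in[2t]$, add a *link of index $j$*:

- for $j\le t$, a *forward* link from $\mathrm{out}_j$ in $B_{i-1}$ to $\mathrm{in}_j$ in $B_i$;
- for $j>t$, a *backward* link from $\mathrm{out}_j$ in $B_i$ to $\mathrm{in}_j$ in $B_{i-1}$.

Every link lowers the level by $\Lambda-1$. Call this digraph $G_M$. Let $G_M^J$ arise by attaching $J$ to $B_M$, and regard $J$ as part of that block.

Both digraphs are $t$-strong. The blocks $B_i$ are $t$-strong by Lemma 8, and consecutive blocks are joined by $t$ disjoint links in each direction. Each vertex of $J$ has $t$ in-neighbors and $t$ out-neighbors in $G_M$.

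Give the vertices of $J$ level $t$. Then the quantity $h(v)+i\Lambda$, for $v$ in block $i$, increases by at most one along every arc. So the distance from $w_0$ in $B_i$ to $w_0$ in $B_{i'}$ is at least $(i'-i)\Lambda$. In particular, both diameters are at least $2M\Lambda$.

**Lemma 11.** *Let $P$ be a path in $G_M^J$ that starts in block $i$ and ends in block $i'$. Then*
$$|P|\le|i-i'|\Lambda+c_t+|V(P)\cap V(J)| .$$
*If $P$ meets $J$, then $M\in\{i,i'\}$.*

*Proof.* Let $e_1,\dots,e_n$ be the links on $P$, with indices $\iota_1,\dots,\iota_n$. By Lemma 10, the part of $P$ between two consecutive links is rising. In particular, it avoids $J$, which proves the last claim.

Consider two disjoint rising paths in one block, from $\mathrm{in}_j$ to $\mathrm{out}_l$ and from $\mathrm{in}_{j'}$ to $\mathrm{out}_{l'}$, where $j<j'$. The second starts left of the first, and so it stays left of it. As $\mathrm{out}_l$ is leftmost on its level, the second path ends below that level. Thus:

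> $(\ast\ast)$ If $e_r$ and $e_{r'}$ enter the same block, $r,r'<n$, and $\iota_r<\iota_{r'}$, then $\iota_{r+1}>\iota_{r'+1}$.

Suppose that $e_r,e_{r+1}$ are forward and $e_{r+2}$ is backward. Then $e_r$ and $e_{r+2}$ enter the same block, and $\iota_r\le t<\iota_{r+2}$. If $e_{r+3}$ exists, then $(\ast\ast)$ gives $\iota_{r+3}<\iota_{r+1}\le t$. So it is forward and enters the same block as $e_{r+1}$. If $e_{r+4}$ exists, then $(\ast\ast)$ gives $\iota_{r+4}>\iota_{r+2}>t$, so it is backward. Inductively, the directions alternate until $P$ ends. The same holds, with all inequalities reversed, after two backward links and one forward link.

So the sequence of links consists of an alternating part, a run in one direction, and another alternating part. An alternating part stays between two neighboring blocks and therefore has at most $2t$ links. Unless all links alternate, each of the two parts shares a link with the run, and the run has at most $|i-i'|+2$ links. In either case, $n\le|i-i'|+4t$.

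Let $\ell$ be the length of $P$ from the tail of $e_1$ to the head of $e_n$. Along this subpath the level changes by $\ell-n\Lambda$. The change is negative, so $\ell\le n\Lambda$. The rest of $P$ lies in its first and last block. It contributes at most $2|V(B)|+|V(P)\cap V(J)|$, which also covers the case $n=0$. ∎

*Proof of Theorem 6.* By Lemma 11 with $J$ empty, every path of $G_M$ has length at most $2M\Lambda+c_t$. Since $\operatorname{diam}(G_M)\ge2M\Lambda$, this proves (1).

For (2), fix $k>c_t$. Membership in NP is clear. Let $H$ be a digraph for which we ask whether it has a Hamiltonian $x$-$y$ path. Let $\rho:=c_t+k+2$. Form $J$ from $2\rho$ copies of $H$ by adding an arc from $y$ in each copy to $x$ in the next. Let
$$N:=|V(J)|,\qquad M:=\lfloor(N-\rho)/\Lambda\rfloor,\qquad G:=G_M^J .$$
The digraph $G$ is $t$-strong and can be built in polynomial time. Every vertex of $J$ has arcs to and from $G_M$, so
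$$2M\Lambda\le\operatorname{diam}(G)\le2M\Lambda+c_t+2 .$$

Suppose that $H$ has a Hamiltonian $x$-$y$ path. Traverse all of $J$, step to $w_0$ in $B_M$, and continue inside $G_M$ to $w_0$ in $B_{2M}$. This path has length at least
$$N+M\Lambda\ge2M\Lambda+\rho\ge\operatorname{diam}(G)+k .$$

Suppose that $H$ has no such path, and let $P$ be a path in $G$. If $P$ avoids $J$, then $|P|\le2M\Lambda+c_t$.

Otherwise, $P$ meets $J$ in at most $t+1$ subpaths, because only $t$ vertices outside $J$ have arcs into $J$. Consider a copy of $H$ that contains no end of these subpaths. It is either untouched or traversed once from $x$ to $y$, so $P$ misses one of its vertices. Hence $P$ has at most $N-2\rho+2t+2$ vertices in $J$. Lemma 11 and $N-\rho<(M+1)\Lambda$ give
$$|P|\le M\Lambda+c_t+N-2\rho+2t+2\le2M\Lambda+c_t+(\Lambda+2t+2-\rho)\le2M\Lambda+c_t .$$

In both cases, $|P|<\operatorname{diam}(G)+k$. ∎

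## 5 Conclusion

On $t$-strong digraphs, LONGEST PATH ABOVE DIAMETER is polynomial-time solvable for $k\le2t$ and NP-complete for every fixed $k>c_t$. Each unit of connectivity thus guarantees two more arcs above a large diameter, but no constant connectivity guarantees an unbounded gain. We close with three questions.

- First, where exactly does hardness begin? For $t=2$ the bound $2t$ is tight [7]. For $t=3$, the smallest open value is $k=7$.
- Second, can $c_t$ be made polynomial in $t$? Our construction pays for a recursion of depth about $2t$.
- Third, in-degrees and out-degrees are very unbalanced in a stack. Is the problem fixed-parameter tractable on highly connected Eulerian digraphs?
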